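# A short proof of the Bhat–Mukherjee formula for the Bures distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhat and Mukherjee proved that the Bures distance $\beta$ and the representation distance $\gamma$ between unital completely positive maps into an injective $C^*$-algebra satisfy $\beta^2=2-\sqrt{4-\gamma^2}$. Their main tool is the constrained dilation theorem of Choi and Li. We give a short proof of the full theorem from textbook facts. The dilation argument is replaced by one explicit Householder-type unitary, which also gives $\gamma\le\beta\sqrt{4-\beta^2}$ for every unital range algebra. An independent appendix shows that the formula can fail when the range is a von Neumann algebra, answering a question of Bhat and Mukherjee.

## 1. Introduction

### The theorem

All $C^*$-algebras and representations are unital, and inner products are linear in the second variable. We write $\operatorname{Re}T=(T+T^*)/2$. For a Hilbert $B$-module $E$, let $\mathcal L(E)$ be the $C^*$-algebra of adjointable operators on $E$.

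Let $\phi_1,\phi_2:A\to B$ be unital completely positive (ucp) maps.

* A *common representation* $(E,\rho,x,y)$ consists of a representation $\rho:A\to\mathcal L(E)$ and vectors $x,y\in E$ with $\phi_1=\langle x,\rho(\cdot)x\rangle$ and $\phi_2=\langle y,\rho(\cdot)y\rangle$. The **Bures distance** [Bu, KSW, BS] is $\beta=\inf\|x-y\|$, taken over all common representations.
* A *joint representation* $(E,\sigma_1,\sigma_2,x)$ consists of representations $\sigma_1,\sigma_2:A\to\mathcal L(E)$ and a vector $x\in E$ with $\phi_i=\langle x,\sigma_i(\cdot)x\rangle$. The **representation distance** [BM] is $\gamma=\inf\|\sigma_1-\sigma_2\|_{cb}$, taken over all joint representations.

**Theorem** (Bhat–Mukherjee [BM, Theorems 6.3 and 6.12]). *If $B$ is injective, then*
$$\gamma=\beta\sqrt{4-\beta^2}\qquad\text{and}\qquad\beta^2=2-\sqrt{4-\gamma^2}.$$

The case of states is $B=\mathbb C$.

### The previous proof

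The only earlier proof I know is the one in [BM]. It first reduces to $B=\mathbb B(G)$, using invariance theorems for both distances.

For the inequality $\le$, it uses the theorem of Choi and Li [CL]: a contraction $T$ on $H$ with $\operatorname{Re}T\ge r$ has a unitary dilation $U$ on $H\oplus H$ with $\operatorname{Re}U\ge r$. This is combined with a parametrization of finite-dimensional dilations, a weak limit over finite-dimensional subspaces, a second application of [CL], and two reformulations of $\beta$ [BM, Lemmas 6.8–6.11].

For the inequality $\ge$, it first treats states, using the formulas of Stampfli and Johnson for norms of derivations. It then passes to maps using ampliation and composition properties of $\gamma$, together with a result expressing $\beta$ as a supremum of Bures distances of states [KSW, Proposition 6].

### What is new

1. The inequality $\le$ follows from one explicit formula, checked by multiplying out (Lemma 1). The formula works inside the given module, so this inequality holds for **every** unital $B$.
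2. The inequality $\ge$ is proved directly for maps, with no reduction to states or to $\mathbb B(G)$. Injectivity is used once, to extend one map.
3. The appendix shows that "injective" cannot be replaced by "von Neumann", a question left open in [BM, §1]. The proof of the theorem does not use it.

Lemma 2 below is a form of a known distance formula, and its proof follows the duality method of Arveson [Ar] and Christensen [Ch]. The polar decomposition estimate in Lemma 3 is the idea used for states in [BM, Lemma 6.4]. Both are proved here in full.

### Tools and notation

Besides elementary operator theory and Hahn–Banach separation, we use the following standard facts.

* **GNS construction** [Pa]. Every ucp map $\Psi:C\to B$ has the form $\langle z,\rho(\cdot)z\rangle$ for a representation $\rho$ of $C$ on a Hilbert $B$-module.
* **Bicommutant and Kaplansky density theorems.** If $\tau$ represents a $C^*$-algebra $C$ on a Hilbert space, then $\{\tau(a):\|a\|\le1\}$ is dense in the unit ball of $\tau(C)''$ in the weak operator topology (WOT).
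* **The defining property of injectivity.** If $B$ is injective, every ucp map into $B$ from a unital $C^*$-subalgebra of $\mathbb B(H)$ has a ucp extension to $\mathbb B(H)$.

The direct sum of the GNS modules of $\phi_1$ and $\phi_2$ shows that $\beta\le\sqrt2$. So we can write
$$\beta=2\sin(\alpha/2),\qquad 0\le\alpha\le\pi/2 .$$
Both identities in the theorem then say that
$$\gamma=2\sin\alpha .$$

## 2. The upper bound

Regard a vector $x\in E$ as the adjointable map $B\to E$, $b\mapsto xb$, so that $x^*y=\langle x,y\rangle$.

**Lemma 1.** *Let $0<\theta<\pi$. Suppose $x,y\in E$ satisfy $x^*x=y^*y=1$ and $\|x-y\|<2\sin(\theta/2)$. Then there is a unitary $U\in\mathcal L(E)$ with $Ux=y$ and $\operatorname{Re}U\ge\cos\theta$.*

*Proof.* Put
$$\lambda=e^{i\theta},\qquad w=y-\lambda x,\qquad d=w^*x=y^*x-\bar\lambda .$$
By hypothesis, $\operatorname{Re}d=1-\cos\theta-\frac12(x-y)^*(x-y)$ is positive and invertible. Hence $d$ is invertible. Let $k=d^{-1}$ and define
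$$\boxed{\,U=\lambda+wkw^*\,}$$
Then $Ux=\lambda x+w=y$. Since $\operatorname{Re}k=k(\operatorname{Re}d)k^*\ge0$, we also have
$$\operatorname{Re}U=\cos\theta+w(\operatorname{Re}k)w^*\ge\cos\theta .$$
Finally, expanding $1=y^*y=(w+\lambda x)^*(w+\lambda x)$ gives $w^*w+\lambda d+\bar\lambda d^*=0$. Therefore
$$
\begin{aligned}
U^*U&=1+wk^*\,(w^*w+\lambda d+\bar\lambda d^*)\,kw^*=1,\\
UU^*&=1+wk\,(w^*w+\lambda d+\bar\lambda d^*)\,k^*w^*=1.\qquad\square
\end{aligned}
$$

**Proof that $\gamma\le2\sin\alpha$, for any unital $B$.** Let $\alpha<\theta<\pi$. Choose a common representation $(E,\rho,x,y)$ with $\|x-y\|<2\sin(\theta/2)$, and take $U$ from Lemma 1. Then $(E,\rho,U^*\rho(\cdot)U,x)$ is a joint representation.

Put $c=\cos\alpha\ge0$. We have
$$\rho(a)-U^*\rho(a)U=U^*\big((U-c)\rho(a)-\rho(a)(U-c)\big),$$
so this difference has cb norm at most $2\|U-c\|$. Moreover,
$$(U-c)^*(U-c)=1+c^2-2c\operatorname{Re}U\le1+c^2-2c\cos\theta .$$
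Letting $\theta\downarrow\alpha$ gives $\gamma\le2\sqrt{1-c^2}=2\sin\alpha$. $\square$

*Remark.* The operator $\bar\lambda U$ is a block Householder transformation, of a kind familiar in numerical linear algebra [SB]. The point is the choice of phase. On $w^\perp$, the operator $U$ equals $e^{i\theta}$, an endpoint of the permitted arc, much as in Krein's extremal self-adjoint extensions.

For a contraction $T$ with $\operatorname{Re}T\ge\cos\theta+\varepsilon$, where $\varepsilon>0$, take
$$x=\begin{pmatrix}1\\0\end{pmatrix},\qquad y=\begin{pmatrix}T\\(1-T^*T)^{1/2}\end{pmatrix}.$$
The formula then gives a unitary dilation of $T$ with real part at least $\cos\theta$. Thus Lemma 1 also proves the Choi–Li theorem with an arbitrarily small loss in the constant.

## 3. The lower bound

In the next two lemmas, $\sigma_1,\sigma_2$ are representations of $A$ on a Hilbert space $H$, and
$$\mathcal I=\{X\in\mathbb B(H):\ \sigma_1(a)X=X\sigma_2(a)\text{ for all }a\in A\}.$$

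**Lemma 2.** *If $\|\sigma_1-\sigma_2\|_{cb}\le2s$, then some $X\in\mathcal I$ satisfies $\|1-X\|\le s$.*

*Proof.* Suppose not. Then the WOT-closed subspace $\mathcal I$ misses the WOT-compact ball of radius $s$ about $1$. By Hahn–Banach there is a WOT-continuous linear functional $f$ with
$$f|_{\mathcal I}=0,\qquad\|f\|=1,\qquad|f(1)|>s .$$
Such a functional is given by a finite-rank operator of trace norm one. Its singular value decomposition gives unit vectors $\xi,\eta\in H^n$ with $f(X)=\sum_{j=1}^n\langle\xi_j,X\eta_j\rangle$.

Represent $M_n(A)$ on $H^n\oplus H^n$ by $\tau=\sigma_1^{(n)}\oplus\sigma_2^{(n)}$, and let $\mathcal C=\tau(M_n(A))'$. The upper right corner of any $C\in\mathcal C$ intertwines the two summands. In particular it commutes with the scalar matrices, so it equals $\operatorname{diag}(X,\dots,X)$ for some $X\in\mathcal I$. Thus
$$\langle\xi\oplus0,\ C(0\oplus\eta)\rangle=f(X)=0 .$$
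Let $p$ be the projection onto the closure of $\mathcal C(0\oplus\eta)$. Then the reflection $R=1-2p$ lies in $\mathcal C'=\tau(M_n(A))''$ and satisfies
$$R(\xi\oplus0)=\xi\oplus0,\qquad R(0\oplus\eta)=-(0\oplus\eta).$$
By Kaplansky density there are contractions $a_i\in M_n(A)$ with $\tau(a_i)\to R$ in the WOT. Hence
$$
\begin{aligned}
\big\langle\xi,(\sigma_1^{(n)}-\sigma_2^{(n)})(a_i)\,\eta\big\rangle
&=\langle\xi\oplus0,\tau(a_i)(\eta\oplus0)\rangle-\langle0\oplus\xi,\tau(a_i)(0\oplus\eta)\rangle\\
&\longrightarrow\ 2\langle\xi,\eta\rangle=2f(1).
\end{aligned}
$$
The left side has modulus at most $2s$. This contradicts $|f(1)|>s$. $\square$

**Lemma 3.** *If $\|\sigma_1-\sigma_2\|_{cb}\le2\sin\theta$ with $0\le\theta<\pi/2$, then some unitary $W\in\mathcal I$ satisfies $\|1-W\|\le2\sin(\theta/2)$.*

*Proof.* Lemma 2 gives $X\in\mathcal I$ with $\|1-X\|\le\sin\theta<1$. So $X$ is invertible, and $X=WP$ with $W$ unitary and $P=(X^*X)^{1/2}$. Since $X^*X$ commutes with $\sigma_2(A)$, so does $P$, and hence $W\in\mathcal I$. Also
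$$\|W-P\|=\|W^*-P\|=\|1-X\|\le\sin\theta .$$
Let $e^{i\psi}$, with $|\psi|\le\pi$, lie in the spectrum of $W$. Choose unit vectors $\zeta_m$ with $(W-e^{i\psi})\zeta_m\to0$. Then
$$\limsup_m\big|e^{i\psi}-\langle\zeta_m,P\zeta_m\rangle\big|\le\sin\theta ,$$
so the distance from $e^{i\psi}$ to $[0,\infty)$ is at most $\sin\theta$. That distance is $\sin|\psi|$ if $|\psi|\le\pi/2$, and $1$ otherwise. Hence $|\psi|\le\theta$. The spectral theorem now gives $\|1-W\|\le|1-e^{i\theta}|=2\sin(\theta/2)$. $\square$

**Proof that $\gamma\ge2\sin\alpha$, for injective $B$.** Let $(E,\sigma_1,\sigma_2,x)$ be a joint representation, and write $\|\sigma_1-\sigma_2\|_{cb}=2\sin\theta$ with $0\le\theta\le\pi/2$. We must show $\alpha\le\theta$, so we may assume $\theta<\pi/2$.

Embed $\mathcal L(E)$ unitally in some $\mathbb B(H)$. Lemma 3 gives a unitary $W\in\mathbb B(H)$ with
$$W^*\sigma_1(\cdot)W=\sigma_2,\qquad\|1-W\|\le2\sin(\theta/2).$$
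By injectivity, the ucp map $T\mapsto\langle x,Tx\rangle$ on $\mathcal L(E)$ extends to a ucp map $\Psi:\mathbb B(H)\to B$. Write $\Psi=\langle z,\rho(\cdot)z\rangle$ on its GNS module $F$. Since
$$\Psi(\sigma_1(a))=\phi_1(a),\qquad\Psi(W^*\sigma_1(a)W)=\Psi(\sigma_2(a))=\phi_2(a),$$
the tuple $(F,\ \rho\circ\sigma_1,\ z,\ \rho(W)z)$ is a common representation. Therefore
$$2\sin(\alpha/2)=\beta\le\|z-\rho(W)z\|\le\|1-W\|\le2\sin(\theta/2),$$
and $\alpha\le\theta$. $\square$

Together with Section 2, this proves the theorem.

## Appendix. The formula fails for von Neumann range algebras

The example combines Fell's absorption trick with a deformation of the regular representation of a free group, in the style of Pytlik and Szwarc [PS]. Burger, Ozawa and Thom [BOT, Theorem 4.6] used that deformation to obtain uniformly close, inequivalent representations. We verify the properties we need directly.

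**Proposition.** *Let $\Gamma$ be the free group on generators $g_1,g_2,\dots$, and let $B=\mathbb B(\ell^2\Gamma)\,\bar\otimes\,L(\Gamma)$. For $0<t\le\frac12$ there are unital $*$-homomorphisms $\phi_1,\phi_2:C^*(\Gamma)\to B$ with $\gamma\le8t$ and $\beta=\sqrt2$.*

For $t<\frac14$ this violates the formula, which would give $\gamma=2$.

*Proof.* **Two uniformly close representations.** Let $u$ be the left regular representation, and put $c=\sqrt{1-t^2}$. For distinct $p,q\in\Gamma$, let $R(p,q)$ be the rotation
$$\delta_p\mapsto c\delta_p-t\delta_q,\qquad\delta_q\mapsto t\delta_p+c\delta_q,$$
fixing the other basis vectors. Define a unitary representation $v$ by $v_g=R(e,g)u_g$ on the generators. The same formula then holds for their inverses.

Let $h\neq e$ be a reduced word with successive prefixes $e=h_0,h_1,\dots,h_m=h$. Then
$$Q:=v_hu_h^*=R(h_0,h_1)R(h_1,h_2)\cdots R(h_{m-1},h_m).$$
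Put $e_j=\delta_{h_j}$, $f_0=e_0$ and $f_j=ce_j+tf_{j-1}$. Then $Qe_j=cf_j-te_{j+1}$ for $j<m$, $Qe_m=f_m$, and $Q$ fixes the other basis vectors.

In the basis $(e_j)$, the entries of $Q-1$ are therefore bounded by $t^2$ on the diagonal, by $t$ on the first subdiagonal, and by $t^l$ on the $l$-th superdiagonal. All other entries vanish. Summing over diagonals,
$$\|v_hu_h^*-1\|\le t^2+t+\frac{t}{1-t}\le4t .$$

**The bound on $\gamma$.** Define $\phi_1(g)=u_g\otimes u_g$ and $\phi_2(g)=v_g\otimes u_g$. The unitary
$$V(\zeta\otimes\delta_h)=v_hu_h^*\zeta\otimes\delta_h$$
satisfies $V\phi_1(g)=\phi_2(g)V$ and $\|V-1\|\le4t$. Hence $\|\phi_1-\phi_2\|_{cb}\le8t$. Since $(B,\phi_1,\phi_2,1)$ is a joint representation, $\gamma\le8t$.

**The value of $\beta$.** Let $(E,\rho,x,y)$ be a common representation, and put $b=\langle x,y\rangle\in B$. Since each $\phi_i(g)$ is unitary, expanding inner products gives $\rho(g)x=x\phi_1(g)$ and $\rho(g)y=y\phi_2(g)$. Thus $b=\phi_1(g)^*b\,\phi_2(g)$.

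Let $\operatorname{tr}$ be the canonical trace on $L(\Gamma)$, and put $T=(\mathrm{id}\otimes\operatorname{tr})(b)$. The trace property gives $u_gT=Tv_g$ for all $g$. In particular,
$$\langle\delta_{g_n^{-1}},T\delta_e\rangle=t\langle\delta_e,T\delta_e\rangle+c\langle\delta_e,T\delta_{g_n}\rangle .$$
Letting $n\to\infty$ gives $\langle\delta_e,T\delta_e\rangle=0$. So the vector state of $\delta_e\otimes\delta_e$ vanishes on $b$, and
$$\|x-y\|^2=\|2-b-b^*\|\ge2 .$$
Hence $\beta=\sqrt2$. $\square$
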